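# The Erdős and Behrend bounds fail in the integer dilation approximation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a set $A\subset[2,\infty)$ *separated* if $|k\alpha-\beta|\ge1$ for all distinct $\alpha,\beta\in A$ and all integers $k\ge1$. In 1948 Erdős asked whether every separated set satisfies $\sum_{\alpha\in A}1/(\alpha\log\alpha)<\infty$. We show that the answer is no: the partial sums up to $x$ can grow at least as fast as $(\log\log\log x)^{1-o(1)}$. We also show that the bound $\sum_{\alpha\le x}1/\alpha=o(\log x)$ of Koukoulopoulos, Lamzouri and Lichtman is best possible. In particular, Behrend's bound does not extend to separated sets.

## 1. Introduction

Write $\log_r$ for the $r$-fold iterated logarithm. For $A\subset[2,\infty)$ put
$$R_A(x)=\sum_{\alpha\in A,\ \alpha\le x}\frac1\alpha,\qquad E_A(x)=\sum_{\alpha\in A,\ \alpha\le x}\frac1{\alpha\log\alpha}.$$
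A set of integers is separated exactly when it is primitive, that is, when no element divides another. For primitive sets, Erdős [5] and Behrend [2] proved, respectively,
$$E_A(x)\ll1,\tag{E}$$
$$R_A(x)\ll\frac{\log x}{\sqrt{\log\log x}}.\tag{B}$$

In 1948 Erdős [6, p. 692] asked whether every separated set of real numbers has $E_A(x)$ bounded, and whether it has $R_A(x)=o(\log x)$. He repeated the problem many times and offered 500 dollars for it; see [9] for the history. It is Problem 143 in [4], which also records the question of whether (B) extends to separated sets.

### Previous results

Haight [8] proved that a separated set has natural density zero if all ratios of distinct elements are irrational. The strongest general result is due to Koukoulopoulos, Lamzouri and Lichtman [9]: every separated set satisfies
$$R_A(x)=o(\log x).\tag{KLL}$$
They left (E) and (B) open. They suggested that their method might prove (E), at least for rationals with square-free numerators.

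Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao [1] settled several conjectures on primitive sets in 2026, and they list the extension of (E) as open. To my knowledge, no separated set violating (E) or (B) was known.

### New results

**Theorem 1.** There is a separated set $A$ of rational numbers such that, for all large $x$,
$$E_A(x)\gg\frac{\log_3x}{\log_4x\,\log_5x}.$$
In particular, $\sum_{\alpha\in A}1/(\alpha\log\alpha)=\infty$.

**Theorem 2.** There is an absolute constant $c>0$ such that, for every large $x$:

(a) some separated set $F\subset[\log x,x]$ has $R_F(x)\ge c\log x$;

(b) some separated set $F\subset[\log x,x]$ has $E_F(x)\ge c\log_3x$.

Every separated set is $1$-spaced, so $R_F(x)\le\log x$. Thus (a) determines the order of the extremal reciprocal sum.

**Theorem 3.** Let $\psi$ be any positive function with $\psi(x)\to0$. There is a separated set $A$ such that
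$$\limsup_{x\to\infty}\frac{R_A(x)}{\psi(x)\log x}=\infty\qquad\text{and}\qquad\limsup_{x\to\infty}\frac{E_A(x)}{\psi(x)\log_3x}=\infty.$$
One may require either that every element of $A$ is a quotient of two odd primes, or that the elements of $A$ are algebraically independent.

Hence neither (KLL) nor Haight's theorem holds with any fixed rate of decay. Moreover, (E) and (B) both fail for rationals with square-free numerators. Together with (KLL), Theorem 1 answers both parts of Erdős's 1948 question.

### The ideas

The starting point is Kucheriaviy's paper [11], which concerns sets of integers. He replaces the weight $1/n$ by $z^{\Omega(n)}/n$, where $\Omega$ counts prime factors with multiplicity, and shows that the theorems of Erdős and Behrend have analogues for $0<z<2$. The asymptotically extremal primitive set up to $N$ becomes the off-centre layer $\Omega(n)=\lfloor z\log\log N\rfloor$ [11, Theorem 7 and Lemma 6.4].

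For $z>1$ this layer is sparse, but it makes up a positive proportion of the union of itself and all higher layers. That union contains all its multiples. Over the reals we may rescale the layer to have constant density, and its multiples then still have bounded density. This leads to Theorem 2(a).

For Theorems 1 and 2(b) we stack layers, confining each to congruence classes that avoid the multiples of the earlier ones, as in the proof of [11, Theorem 5]. Over the integers the available classes run out. The new step is to perturb each layer slightly after placing it. Its distant multiples then drift away from their original lattice, so the lattice can be used again. We perturb many lattices in step, so that together they exclude only one short arc of residues for later layers.

Theorem 3 follows by joining finite examples at widely spaced scales, in the manner of Besicovitch [3].

## 2. Notation and standard tools

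Implied constants are absolute. We write $\varphi$ for Euler's function and $\|t\|$ for the distance from $t$ to $\mathbb Z$. A positive integer is *$y$-smooth* if all its prime factors are at most $y$, and *$y$-rough* if they all exceed $y$.

We use Mertens' estimates, the prime number theorem modulo $4$, the Kronecker–Weyl theorem, and the elementary estimates
$$\sum_{q\le Q}\frac{\varphi(q)}q\sim\frac6{\pi^2}Q,\qquad\sum_{h\le V}\frac h{\varphi(h)}\ll V.$$
We also use three classical results.

**Turán's estimate** [12, Chapter III.3]. For $u\ge16$,
$$\sum_{n\le u}(\Omega(n)-\log\log u)^2\ll u\log\log u.$$

**The Sathe–Selberg theorem** [12, Chapter II.6]. For large $u$ and $1\le m\le1.9\log\log u$,
$$N_m(u):=\#\{n\le u:\Omega(n)=m\}\asymp\frac u{\log u}\cdot\frac{(\log\log u)^{m-1}}{(m-1)!}.$$

**The fundamental lemma of the sieve** [10, Chapter 18]. There is an absolute $u_0\ge1$ with the following property. Let $y\ge2$, and for each prime $p\le y$ remove $\nu(p)\le\min(2,p-1)$ residue classes modulo $p$. In any interval of length $T\ge y^{u_0}$, the number of integers remaining is
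$$\asymp T\prod_{p\le y}\Big(1-\frac{\nu(p)}p\Big).$$

## 3. An off-centre layer: proof of Theorem 2(a)

Fix $z=3/2$. For large $x$ set
$$y=x^{1/(u_0+4)},\qquad X=y^{u_0+3},\qquad \ell=\log\log y,\qquad m=\lfloor z\ell\rfloor,$$
$$W=\frac{z^{-m}e^{z\ell}}{\sqrt\ell},\qquad\rho=\frac W{\log y}.$$
Then
$$\rho=(\log y)^{-\kappa+o(1)},\qquad\kappa=z\log z-z+1=0.108\ldots.\tag{1}$$

**Lemma 4.** We have
$$\sum_{\substack{a\le y\\ \Omega(a)=m}}\frac1a\gg W\qquad\text{and}\qquad\sum_{\substack{a\ y\text{-smooth}\\ \Omega(a)\ge m}}\frac1{\varphi(a)}\ll W.$$

*Proof.* For $\sqrt y\le u\le y$, the Sathe–Selberg theorem and Stirling's formula give
$$N_m(u)\asymp\frac u{\log y}\cdot\frac{\ell^m}{m!}\asymp\frac{uW}{\log y}.$$
The first sum is at least $\int_{\sqrt y}^yN_m(u)u^{-2}\,du\gg W$.

For the second sum consider, for $|w|<2$,
$$\Phi(w)=\sum_{a\ y\text{-smooth}}\frac{w^{\Omega(a)}}{\varphi(a)}=\prod_{p\le y}\Big(1+\frac{wp}{(p-1)(p-w)}\Big).$$
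On $|w|=z$ each factor is $1+w/p+O(p^{-2})$. Since $|1+\xi|\le\exp(\operatorname{Re}\xi+|\xi|^2/2)$, Mertens' estimate gives $|\Phi(w)|\ll e^{\ell\operatorname{Re}w}$ on this circle. By Cauchy's formula, the coefficient of $w^j$ in $\Phi$ is
$$\ll z^{-j}\int_{-\pi}^{\pi}e^{z\ell\cos t}\,dt\ll\frac{z^{-j}e^{z\ell}}{\sqrt\ell},$$
uniformly in $j\ge0$. Because $z>1$, the sum over $j\ge m$ is $O(W)$. ∎

Define
$$B=\{ab:\ a\le y,\ \Omega(a)=m,\ b\text{ is }y\text{-rough}\},$$
$$U=\{ab:\ a\le y^2,\ a\text{ is }y\text{-smooth},\ \Omega(a)\ge m,\ b\text{ is }y\text{-rough}\}.$$
An integer factors uniquely into a $y$-smooth part and a $y$-rough part. Hence for $n\in B$,
$$kn\in U\quad(1\le k\le y),\qquad kn\notin B\quad(2\le k\le y).\tag{2}$$

The next lemma says that close pairs are no more frequent, up to a constant factor, than in random sets of density $\rho$. Related estimates for pairs of integers with prescribed numbers of prime factors appear in [7].

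**Lemma 5.** There are absolute constants $c_1,c_2>0$ such that, for all $N\ge X$ and $H>0$,
$$\#\big(B\cap(N,2N]\big)\ge c_1\rho N,\tag{3}$$
$$\#\{(n,n')\in B\times U:\ N<n\le2N,\ 0<|n-n'|\le H\}\le c_2H\rho^2N.\tag{4}$$

*Proof.* For each $a\le y$, the fundamental lemma gives $\gg N/(a\log y)$ integers in $(N/a,2N/a]$ that are $y$-rough. So (3) follows from Lemma 4.

For (4), write $n=ab$ and $n'=a'b'$, and fix the smooth parts $a,a'$. Put $g=\gcd(a,a')$, $a=gs$ and $a'=gs'$. Then
$$s'b'-sb=h\qquad\text{for some integer }h\text{ with }0<|h|\le H/g.$$
For fixed $h$, the integer solutions have the form $b=b_0+s'v$, $b'=b_0'+sv$ with $v\in\mathbb Z$. The condition $N<ab\le2N$ confines $v$ to an interval of length
$$\frac{Ng}{aa'}\ge\frac N{y^3}\ge y^{u_0}.$$

For each $p\le y$, the condition $p\nmid bb'$ excludes at least one class of $v$ modulo $p$, because $\gcd(s,s')=1$. It excludes two distinct classes if $p\nmid ss'h$. Apply the fundamental lemma with one class when $p\mid2ss'h$ and two classes otherwise. The number of admissible $v$ is
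$$\ll\frac{Ng}{aa'(\log y)^2}\prod_{p\mid ss'h}\Big(1-\frac1p\Big)^{-1}\le\frac{Ng}{\varphi(a)\varphi(a')(\log y)^2}\cdot\frac{|h|}{\varphi(|h|)}.$$
Summing over $h$ gives $\ll NH/(\varphi(a)\varphi(a')(\log y)^2)$. Summing over $a$ and $a'$ by Lemma 4 gives (4). ∎

Take $H=c_1/(2c_2\rho)$. By (1), we have $1\le H\le\log y$ for large $x$. Let $B^*$ be the set of $n\in B$ for which no $n'\in U$ satisfies $0<|n-n'|\le H$. By Lemma 5,
$$\#\big(B^*\cap(N,2N]\big)\ge\tfrac12c_1\rho N\qquad(N\ge X).\tag{5}$$
Set
$$F=\{n/H:\ n\in B^*,\ X<n\le Xy/2\}.$$
Then $F\subset[\sqrt x,x]$ for large $x$.

Let $n_1/H$ and $n_2/H$ be distinct elements of $F$, and let $k\ge1$. If $k\le y$, then (2) shows that $kn_1\in U$ and $kn_1\ne n_2$. Since $n_2\in B^*$, we get $|kn_1-n_2|>H$. If $k>y$, then $kn_1-n_2>Xy/2>H$. So $F$ is separated.

The interval $(X,Xy/2]$ contains $\gg\log y$ disjoint intervals $(N,2N]$. By (5),
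$$R_F(x)\gg H\rho\log y\gg\log x.$$
This proves Theorem 2(a). ∎

## 4. Layers inside periodic sets

Put $Z(T)=\exp\exp(T^2)$.

**Lemma 6.** There is an absolute $c_0>0$ such that the following holds for all large $T$. Let $G\subset\mathbb N$ be a union of residue classes to a modulus $M\le Z(T)$, of density at least $1/4$. Then there is a primitive set $C\subset G\cap(Z(T),Z(T+1)]$ with
$$\sum_{n\in C}\frac1{n\log n}\ge c_0.$$

*Proof.* Write $X=Z(T)$, $Y=Z(T+1)$ and $f(u)=1/(u\log u)$, so that $\int_X^Yf=2T+1$. As $f$ is decreasing, its sum over the integers of one residue class in $(X,Y]$ is $(2T+1)/M+O(f(X))$. Therefore
$$\sum_{n\in G\cap(X,Y]}f(n)\ge T/2-O(1).$$

For $X\le u\le Y$ we have $\log\log u=T^2+O(T)$. Turán's estimate then gives $\sum_{n\le u}(\Omega(n)-T^2)^2\ll T^2u$. By partial summation,
$$\sum_{X<n\le Y}(\Omega(n)-T^2)^2f(n)\ll T^3.$$
So, for a large absolute constant $K$, the integers in $(X,Y]$ with $|\Omega(n)-T^2|>KT$ have total $f$-weight at most $T/4$.

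The remaining elements of $G\cap(X,Y]$ have weight at least $T/5$, and $\Omega$ takes at most $2KT+1$ values on them. One value therefore carries weight $\gg1$. The integers with that value form a primitive set. ∎

### The scales used in Sections 5 and 6

Let $J$ be a large integer. For $j\ge1$ put
$$X_j=Z(J+2j),\qquad Y_j=Z(J+2j+1),$$
and choose a prime $P_j\equiv3\pmod4$ with $Y_j^2\le P_j\le2Y_j^2$. For $j\ge2$ we have $X_j=Y_{j-1}^{\exp(2J+4j-1)}$. Hence
$$P_1\cdots P_{j-1}\le X_j^{1/2},\qquad Y_i^2+1\le X_j\quad(i<j).\tag{6}$$

Both constructions are unions of *levels* $A_j\subset[X_j,Y_j^2]$. By (6), every positive multiple of an element of $A_j$ exceeds every element of an earlier level by at least $1$. So the union is separated provided that:

**(I)** each $A_j$ is separated;

**(II)** for $i<j$, each element of $A_j$ is at distance at least $1$ from every integer multiple of every element of $A_i$.

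## 5. Proof of Theorem 2(b)

Take $J=\lfloor\frac14\sqrt{\log\log x}\rfloor$ and $L=160J^3$. For large $x$ we have $L\le X_1$. For $1\le j\le J$ put
$$Q_j=\Big\lfloor\sqrt{J^3/j}\Big\rfloor,\qquad\mathcal Q_j=\{q\in\mathbb N:\ Q_j\le q<2Q_j,\ \varphi(q)\ge q/2\}.$$
Here $Q_j\ge J$ is large. Since $\varphi(q)/q$ is at most $1$ and has mean value $6/\pi^2>3/5$, we have $|\mathcal Q_j|\ge Q_j/5$.

For $q\in\mathcal Q_j$, let $G_{j,q}$ be the set of $n\in\mathbb N$ such that
$$\gcd(n,q)=1\qquad\text{and}\qquad\Big\|\frac n{P_i}\Big\|\ge\frac1{20\sqrt{ij}}\quad(1\le i<j).\tag{7}$$
This set is periodic modulo $qP_1\cdots P_{j-1}\le X_j$. Its density is at least
$$\frac12-\sum_{i<j}\Big(\frac1{10\sqrt{ij}}+\frac1{P_i}\Big)\ge\frac12-\frac15-\frac1{20}=\frac14.$$
Let $C_{j,q}\subset G_{j,q}\cap(X_j,Y_j]$ be the primitive set given by Lemma 6, and define
$$A_j=\Big\{\frac{Ln}{q+1/P_j}:\ q\in\mathcal Q_j,\ n\in C_{j,q}\Big\},\qquad F=\bigcup_{j=1}^JA_j.$$
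The element $\alpha\in A_j$ attached to $(q,n)$ satisfies
$$n\le\alpha\le\frac{Ln}q\le n^2,\qquad\Big|\alpha-\frac{Ln}q\Big|\le\frac{LY_j}{P_j}\le1.\tag{8}$$
Thus $A_j\subset[X_j,Y_j^2]$. For large $x$ it follows that
$$F\subset[\exp\exp(J^2),\ \exp\exp(16J^2)]\subset[\log x,x].$$

**Proof of (I).** Let $\alpha,\alpha'\in A_j$ come from distinct pairs $(q,n)$ and $(q',n')$, and let $k\ge1$. Put $\Delta=knq'-n'q$. Then
$$k\alpha-\alpha'=L\cdot\frac{\Delta+(kn-n')/P_j}{(q+1/P_j)(q'+1/P_j)}.\tag{9}$$

Suppose that $\Delta=0$. Then $q'\mid q$, because $\gcd(n',q')=1$. Since $q<2q'$, this forces $q=q'$ and hence $kn=n'$. Primitivity of $C_{j,q}$ gives $n=n'$, a contradiction. So $|\Delta|\ge1$.

If $kn\le2Y_j$, then $|kn-n'|/P_j\le2/Y_j\le1/2$. If $kn>2Y_j$, then both $\Delta$ and $kn-n'$ are positive. In either case the numerator in (9) has absolute value at least $1/2$. Hence
$$|k\alpha-\alpha'|\ge\frac L{8Q_j^2}\ge1.$$
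In particular, distinct pairs give distinct elements.

**Proof of (II).** Let $\alpha\in A_j$ come from $(q,n)$, and let $i<j$. An integer multiple of an element of $A_i$ has the form $Lv/(q'+1/P_i)$ with $v\in\mathbb Z$ and $q'\in\mathcal Q_i$. By (7),
$$\Big|\frac{Ln}q-\frac{Lv}{q'+1/P_i}\Big|=\frac{L\,|nq'-vq+n/P_i|}{q\,(q'+1/P_i)}\ge\frac{L\,\|n/P_i\|}{4Q_iQ_j}\ge\frac L{80J^3}=2.$$
Now (8) gives (II).

**The size of $F$.** By (8), $1/(\alpha\log\alpha)\ge q/(2Ln\log n)$. Therefore
$$\sum_{\alpha\in A_j}\frac1{\alpha\log\alpha}\ge\frac{c_0Q_j|\mathcal Q_j|}{2L}\gg\frac{Q_j^2}{J^3}\gg\frac1j.$$
Summing over $j\le J$ gives $E_F(x)\gg\log J\gg\log_3x$. ∎

## 6. Proof of Theorem 1

We now use infinitely many levels, grouped into *stages* $s\ge s_0$, where $s_0$ is a large constant. Each stage will contribute $\gg1$ to the sum.

### Parameters

Let $r=\lceil4\log s\rceil$. Let $\Lambda_s$ be the product of the $2r$ smallest primes that are congruent to $1$ modulo $4$ and exceed $4r$. Then
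$$\frac{\varphi(\Lambda_s)}{\Lambda_s}\ge\frac12,\qquad\log\Lambda_s\ll r\log r\ll\log s\,\log\log s.\tag{10}$$

There are $\binom{2r}r\ge2^r\ge s^{5/2}$ divisors of $\Lambda_s$ with exactly $r$ prime factors, and they lie in $O(\log\Lambda_s)$ dyadic intervals. So we can choose a set $D_s$ of exactly $s^2$ such divisors in one interval $[d_s,2d_s)$, with $d_s$ a power of $2$. The set $D_s$ is primitive, and $s^2\le d_s\le\Lambda_s$.

Define
$$\theta_{s_0}=100,\qquad\theta_{s+1}=\theta_s\Lambda_s,\qquad M_s=\Big\lfloor\frac{\theta_sd_s}{100s^2}\Big\rfloor\ge1.$$
Assign the first $M_{s_0}$ levels to stage $s_0$, the next $M_{s_0+1}$ levels to stage $s_0+1$, and so on.

If level $j$ is in stage $s$, then $s\le s_0+j$, and $\log(\theta_s\Lambda_s^2)\ll s^2$ by (10). We may therefore fix the integer $J$ of Section 4 so large that
$$8\theta_s\Lambda_s^2\le X_j^{1/2}\qquad\text{whenever level }j\text{ is in stage }s.\tag{11}$$

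For level $j$ in stage $s$, and $d\in D_s$, put
$$\gamma_{j,d}=\frac{\theta_s}{1/d+1/P_j}.$$
By (11),
$$\tfrac12\theta_sd\le\gamma_{j,d}\le\theta_sd,\qquad|v\gamma_{j,d}-v\theta_sd|\le\frac{v\theta_sd^2}{P_j}\le1\quad(0\le v\le8Y_j).\tag{12}$$

### The levels

Let $G_{j,d}$ be the set of $n\in\mathbb N$ coprime to $\Lambda_s$ that satisfy the following condition. For every level $i<j$, lying in stage $\sigma$ say, and every $e\in D_\sigma$,
$$\Big\|\frac{\theta_sdn}{\gamma_{i,e}}\Big\|=\Big\|\frac{(\theta_s/\theta_\sigma)dn}{e}+\frac{(\theta_s/\theta_\sigma)dn}{P_i}\Big\|\ge\frac4{\theta_\sigma d_\sigma}.\tag{13}$$

If $\sigma<s$, then $e$ divides $\theta_s/\theta_\sigma$, so the first summand in (13) is an integer. The $\sigma^2$ conditions coming from level $i$ therefore coincide. If $\sigma=s$, the first summand modulo $1$ depends only on $n$ modulo $\Lambda_s$. In particular, $G_{j,d}$ is periodic modulo $\Lambda_sP_1\cdots P_{j-1}$, which is at most $X_j$ by (6) and (11).

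Fix a reduced class of $n$ modulo $\Lambda_s$. All prime factors of $\Lambda_s$ and of $(\theta_s/\theta_\sigma)d$ are $1$ modulo $4$, so both numbers are coprime to $P_i$. As $n$ runs through the fixed class, the second summand in (13) is therefore uniformly distributed on the multiples of $1/P_i$ modulo $1$. So a single condition (13) excludes a proportion at most
$$\frac8{\theta_\sigma d_\sigma}+\frac1{P_i}\le\frac9{\theta_\sigma d_\sigma}$$
of the class. The total proportion excluded is at most
$$\frac{9s^2M_s}{\theta_sd_s}+\sum_{s_0\le\sigma<s}\frac{9M_\sigma}{\theta_\sigma d_\sigma}\le\frac9{100}\Big(1+\sum_{\sigma\ge1}\frac1{\sigma^2}\Big)<\frac12.$$
By (10), $G_{j,d}$ has density at least $1/4$.

Let $C_{j,d}\subset G_{j,d}\cap(X_j,Y_j]$ be the primitive set given by Lemma 6, and define
$$A_j=\{n\gamma_{j,d}:\ d\in D_s,\ n\in C_{j,d}\},\qquad A=\bigcup_{j\ge1}A_j\subset\mathbb Q.$$
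By (11) and (12), $n\le n\gamma_{j,d}\le n^2$ for $n\in C_{j,d}$. So $A_j\subset[X_j,Y_j^2]$.

**Proof of (I).** Let $\alpha,\alpha'\in A_j$ come from distinct pairs $(d,n)$ and $(d',n')$, and let $k\ge1$.

Suppose that $kdn=d'n'$. Since $n'$ is coprime to $\Lambda_s$, we get $d\mid d'$, so $d=d'$. Then $n\mid n'$, so $n=n'$, a contradiction. Hence
$$|k\theta_sdn-\theta_sd'n'|\ge\theta_s\ge100.$$
If $kn\le8Y_j$, then (12) gives $|k\alpha-\alpha'|\ge98$. If $kn>8Y_j$, then
$$k\alpha>4\theta_sdY_j\ge2\theta_sd'n'\ge2\alpha',$$
so $k\alpha-\alpha'\ge1$. In particular, distinct pairs give distinct elements.

**Proof of (II).** Let $\alpha=n\gamma_{j,d}\in A_j$, and let $i<j$ be a level in stage $\sigma$. Every integer multiple of an element of $A_i$ lies in $\gamma_{i,e}\mathbb Z$ for some $e\in D_\sigma$. By (12) and (13), the distance from $\theta_sdn$ to $\gamma_{i,e}\mathbb Z$ is at least
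$$\frac{4\gamma_{i,e}}{\theta_\sigma d_\sigma}\ge2.$$
Since $|\alpha-\theta_sdn|\le1$ by (12), condition (II) follows.

**The size of $A$.** For a level $j$ in stage $s$,
$$\sum_{\alpha\in A_j}\frac1{\alpha\log\alpha}\ge\sum_{d\in D_s}\sum_{n\in C_{j,d}}\frac1{2\theta_sd\,n\log n}\ge\frac{c_0s^2}{4\theta_sd_s}.$$
Since $M_s\ge\theta_sd_s/(200s^2)$, each stage contributes at least $c_0/800$.

The stages up to $S$ contain at most $\sum_{s_0\le s\le S}\theta_s\Lambda_s\le2\theta_{S+1}$ levels. Their elements are therefore at most $x_S=Y_{2\theta_{S+1}}^2$. By (10),
$$\log_3x_S\ll\log\theta_{S+1}\ll S\log S\,\log\log S.$$
Given large $x$, take $S=\lfloor c'\log_3x/(\log_4x\,\log_5x)\rfloor$ with $c'>0$ a sufficiently small constant. Then $x_S\le x$, so
$$E_A(x)\gg S-s_0\gg\frac{\log_3x}{\log_4x\,\log_5x}.$$
This proves Theorem 1. ∎

## 7. Proof of Theorem 3

Fix one of the two arithmetic requirements in the theorem. Call a finite set $K\subset(2,\infty)$ *good* if it meets that requirement and
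$$|k\alpha-\beta|>1\qquad\text{for all distinct }\alpha,\beta\in K\text{ and all }k\ge1.\tag{14}$$
The empty set is good.

**Lemma 7.** Let $K$ be good. There is $c_K>0$ such that, for every sufficiently large $x$, there are good sets $K',K''\supset K$ with
$$R_{K'}(x)\ge c_K\log x,\qquad E_{K''}(x)\ge c_K\log_3x.$$

*Proof.* Let
$$\mathcal S=\{t>0:\ \operatorname{dist}(t,\alpha\mathbb Z)>1\text{ for all }\alpha\in K\}.$$
We first show that $\operatorname{meas}(\mathcal S\cap[0,T])/T$ tends to a limit $\delta>0$.

Suppose that the elements of $K$ are quotients of odd primes, and let $P$ be the product of their numerators. Then $P/\alpha$ is an odd integer for each $\alpha\in K$. So $\mathcal S$ is open and has period $P$. It contains $P/2$, whose distance from $\alpha\mathbb Z$ is $\alpha/2>1$. This gives $\delta>0$.

If instead the elements are algebraically independent, their reciprocals are linearly independent over $\mathbb Q$. The Kronecker–Weyl theorem then gives $\delta=\prod_{\alpha\in K}(1-2/\alpha)>0$.

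It follows that $\operatorname{meas}\{u\in[2,4]:u\beta\in\mathcal S\}\to2\delta$ as $\beta\to\infty$. Choose $\beta_0\ge5$, larger than every element of $K$, such that this measure is at least $\delta$ for all $\beta\ge\beta_0$.

For large $x$, apply Theorem 2(a) or 2(b) with $x/5$ in place of $x$. This gives a separated set $F\subset[\beta_0,x/5]$. Let $w(\beta)$ be $1/\beta$ or $1/(\beta\log\beta)$, respectively. By averaging over $u$, there is $u\in[2,4]$ with
$$\sum_{\beta\in F,\ u\beta\in\mathcal S}w(\beta)\ge\frac\delta2\sum_{\beta\in F}w(\beta).$$

Adjoin these numbers $u\beta$ to $K$. The enlarged set satisfies (14), for three reasons:

- Two new elements satisfy (14) because $F$ is separated and $u\ge2$.
- A new element is at distance more than $1$ from the multiples of the old ones because it lies in $\mathcal S$.
- Every new element exceeds every old one by more than $1$.

Condition (14) is stable under small perturbations of a finite set, since only boundedly many $k$ can violate it. So we may move each new element $u\beta$ slightly, staying in $[\beta,5\beta]$, until the arithmetic requirement holds. Indeed, quotients of odd primes are dense in $(0,\infty)$ by the prime number theorem. For algebraic independence, move the elements one at a time, avoiding a countable set each time.

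Finally, $w(5\beta)\ge w(\beta)/10$ for $\beta\ge5$. So the new elements are at most $x$ and have total weight at least $(\delta/20)\sum_{\beta\in F}w(\beta)$. The lemma follows from Theorem 2. ∎

Start with $K_0=\varnothing$. Since $\psi(x)\to0$, Lemma 7 lets us choose inductively good sets $K_0\subset K_1\subset\cdots$ and numbers $x_n\ge n$ such that
$$R_{K_n}(x_n)\ge n\,\psi(x_n)\log x_n\quad(n\text{ odd}),\qquad E_{K_n}(x_n)\ge n\,\psi(x_n)\log_3x_n\quad(n\text{ even}).$$
The union $A=\bigcup_nK_n$ is separated, meets the arithmetic requirement, and has both upper limits infinite. ∎

**Remark.** By partial summation, (KLL) gives $E_A(x)=o(\log\log x)$ for every separated set. We do not determine the fastest possible growth of $E_A(x)$ between this bound and the lower bounds above.
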